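\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\RX}{\mathfrak{R}\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
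\DeclareMathOperator{\init}{in}
\newcommand{\sa}[1]{\lvert #1\rvert^{\sgn}}

\title[The Topology of the Signed Goldman--Iwahori Space]{The Topology of the Signed Goldman--Iwahori Space\\ and Limits of Real Tropical Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn and Kuhrs proved that the signed Goldman--Iwahori space of a real closed valued field $K$ is the inverse limit of the real tropicalizations of $\PP^n$ along linear embeddings. We show that this limit is homeomorphic to $\RP^n$ if and only if $K$ is separable. In that case we give an explicit homeomorphism, and every projection of the limit is a uniform limit of sign-preserving homeomorphisms. Otherwise the space still has the \v{C}ech cohomology of $\RP^n$, but all its path components are contractible. Realizability is not needed: the real tropical linear space of an oriented valuated matroid of rank $n+1$ on any ground set is homeomorphic to $\RP^n$ as soon as it is metrizable. We also determine the real analytification of every semialgebraic set over a separable field.
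\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A tropicalization records the absolute values of finitely many functions, and a limit theorem describes what all tropicalizations record together. For a quasi-projective variety the limit is the Berkovich analytification \cite{Pay09}. For the linear embeddings of projective space it is the Goldman--Iwahori space of seminorms \cite{BKKUV}. Over a real closed field one can record signs as well, which leads to the real analytification of Jell, Scheiderer, and Yu \cite{JSY22}.

Let $K$ be a real closed field with an order-compatible non-Archimedean absolute value, possibly trivial. We start from two results.
\begin{enumerate}[(a)]
\item K\"uhn and Kuhrs \cite{KK} introduced the \emph{signed Goldman--Iwahori space} $\RX_n(K)$ of homothety classes of non-zero signed seminorms on $(K^{n+1})^*$. Every linear embedding $\iota\colon\PP^n\hookrightarrow\PP^m$ gives a map $\pi_\iota\colon \RX_n(K)\to\Trop_r(\PP^n,\iota)$ to the real tropicalization. Their main theorems \cite[Theorems 5.3 and 6.3]{KK} state that
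\begin{equation}\label{eq:KK}
\RX_n(K)\cong\varprojlim_\iota\Trop_r(\PP^n,\iota)\cong\Trop_r(\M_{\mathrm{univ}}),
\end{equation}
where $\M_{\mathrm{univ}}$ is the oriented valuated matroid of all vectors of $(K^{n+1})^*$.
\item Olarte, Rinc\'on, and Smith \cite[Theorem 4.8]{ORS} recently proved that $\Trop_r(\M)\cong\RP^n$ for every \emph{finite} oriented valuated matroid $\M$ of rank $n+1$. For trivial valuations this follows from the Folkman--Lawrence theorem, see \cite{Cel19}, which builds on \cite{AKW06}.
\end{enumerate}
So every term of the limit \eqref{eq:KK} is a copy of $\RP^n$. This does not determine the limit: a solenoid, for instance, is a limit of circles. Whether $\RX_n(K)$ is itself $\RP^n$ is raised for trivially valued fields in \cite[Remark 5.5]{KK} and left undecided there. We answer the question for every $K$.

Call $K$ \emph{separable} if it has a countable dense subset for the metric $|a-b|$. For the trivial absolute value this means that $K$ is countable. The real closure of $\Q(t)$, the Puiseux series with real algebraic coefficients, and their completions are separable. The trivially valued field $\R$ and the field $\R\{\!\{t\}\!\}$ of real Puiseux series are not.

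\begin{maintheorem}\label{main:A}
Let $n\geq1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $K$ is separable;
\item $\RX_n(K)$ is homeomorphic to $\RP^n$;
\item every $\pi_\iota$ is a uniform limit of sign-preserving homeomorphisms;
\item $\RX_n(K)$ is metrizable;
\item $\RX_n(K)$ is path-connected.
\end{enumerate}
If $K$ is not separable, then every path component of $\RX_n(K)$ is contractible, and it is a single point if the absolute value is non-trivial. For every $K$, the space $\RX_n(K)$ has covering dimension $n$, and every $\pi_\iota$ induces an isomorphism on \v{C}ech cohomology.
\end{maintheorem}

Here a homeomorphism is \emph{sign-preserving} if it comes from a homeomorphism of the natural double covers that commutes with $-1$ and preserves the sign of each coordinate of $\iota$. The homeomorphism in (ii) can be written down: its coordinates are weighted sums of values of the signed seminorm (Theorem \ref{thm:explicit}).

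The outlook of \cite{KK} asks about limits of non-realizable real tropical linear spaces. A directed family of finite oriented valuated matroids of fixed rank, related by restriction, is the same as one such matroid on a possibly infinite ground set. The next theorem covers all of these.

\begin{maintheorem}\label{main:B}
Let $\M$ be an oriented valuated matroid of rank $n+1$ on an arbitrary set $E$, and let $F$ range over the finite spanning subsets of $E$.
\begin{enumerate}[(a)]
\item The space $\Trop_r(\M)=\varprojlim_F\Trop_r(\M|F)$ is compact Hausdorff of covering dimension $n$. Every projection $\pi_F\colon\Trop_r(\M)\to\Trop_r(\M|F)\cong\RP^n$ is surjective and induces an isomorphism on \v{C}ech cohomology.
\item The following are equivalent, and they hold if $E$ is countable:
\begin{enumerate}[(i)]
\item $\Trop_r(\M)$ is metrizable;
\item $\Trop_r(\M)$ is homeomorphic to $\RP^n$;
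\item every $\pi_F$ is a uniform limit of homeomorphisms that preserve the signs of the coordinates in $F$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

The key step is that deleting one element induces a uniform limit of sign-preserving homeomorphisms (Proposition \ref{prop:step}). We then pass to the limit with a version of Brown's approximation theorem \cite{Bro60}. The argument reproves the homeomorphism in \cite[Theorem 4.8]{ORS} and does not use it. It also gives a topological representation by pseudospheres for countable ground sets (Corollary \ref{cor:pseudo}). No local finiteness is assumed, in contrast to the finitary affine oriented matroids of \cite{DK}.

The limit theorem \eqref{eq:KK} is the linear counterpart of \cite[Theorem 6.14]{JSY22}, and Theorem \ref{main:A} has a non-linear counterpart too. For a semialgebraic set $S$ over $K$, triangulate $S$ and let $S_\R$ be the union of the corresponding open simplices over $\R$; see Section \ref{sec:an} for details.

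\begin{maintheorem}\label{main:C}
Let $S$ be an infinite semialgebraic subset of a quasi-projective $K$-variety. The real analytification $S_r^{\an}$ is homeomorphic to $S_\R$ if and only if $K$ is separable. In particular, if $K$ is separable, then $\PP^{n,\an}_r\cong\RP^n$, and $X_r^{\an}$ is a topological manifold for every smooth quasi-projective variety $X$.
\end{maintheorem}

This shows that \cite[Theorem 3.20]{JSY22}, according to which every path in $X_r^{\an}$ is constant, needs the hypothesis that $K$ is not separable (Remark \ref{rem:JSY}). Countability conditions have appeared in this subject as criteria for metrizability, for real analytifications in \cite{Jae} and for spaces of real places in \cite{KMO}.

\subsection*{Conventions}
For $a\in K$ we write $\sa{a}=\sgn(a)|a|\in\R$. Spaces of real-valued functions carry the topology of pointwise convergence. \v{C}ech cohomology has arbitrary constant coefficients, and PL means piecewise linear. Numbered statements of \cite{KK,JSY22,ORS} refer to the arXiv versions.

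\section{Signed Seminorms}

\subsection{Balanced Families}
A family $(a_i)$ of real numbers with finitely many non-zero entries is \emph{balanced} if $\max_i a_i+\min_i a_i=0$. Equivalently, all entries vanish or the largest modulus occurs with both signs. This is a closed condition, and it expresses $0\in\bigoplus_i a_i$ in the real tropical hyperfield.

The \emph{composition} $a\circ b$ of real numbers is $a$ if $|a|\geq|b|$, and $b$ otherwise. Functions are composed pointwise. If $(a_i)$ and $(b_i)$ are balanced, then so is $(a_i\circ b_i)$. Indeed, if $\max|a_i|\geq\max|b_i|$, the entries of largest modulus of $(a_i)$ survive, and otherwise those of $(b_i)$ do.

\begin{definition}[{\cite[Definition 4.1]{KK}}]
A \emph{signed seminorm} on a $K$-vector space $V$ is a map $\nu\colon V\to\R$ with $\nu(av)=\sa{a}\nu(v)$ and
\[\min(\nu(v),\nu(w))\leq\nu(v+w)\leq\max(\nu(v),\nu(w))\]
for all $a\in K$ and $v,w\in V$. The space $\RX_n(K)$ is the quotient by $\R^*$ of the space of non-zero signed seminorms on $(K^{n+1})^*$.
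\end{definition}

Given the first axiom, the inequalities say that $(\nu(u),\nu(v),\nu(w))$ is balanced whenever $u+v+w=0$. Hence compositions of signed seminorms are signed seminorms, and $|\nu|$ is an ultrametric seminorm. Moreover $\nu(v+w)=\nu(v)$ whenever $|\nu(v)|>|\nu(w)|$; see also \cite[Lemma 4.3, Proposition 4.4]{KK}. This last rule and the inequalities give
\begin{align}
\nu(v)\geq0\ &\Longrightarrow\ \nu(w+v)\geq\nu(w),\label{eq:mono}\\
|\nu(v)-\nu(w)|&\leq2\,|\nu(v-w)|.\label{eq:lip}
\end{align}

\subsection{Extensions from a Hyperplane}
Let $V=W\oplus Ke$, let $\nu_0$ be a signed seminorm on $W$, and let $\mathcal E$ be the set of signed seminorms on $V$ that extend $\nu_0$. Such an extension is determined by its values on $e+W$, so the relation
\[\nu\preceq\nu'\quad:\Longleftrightarrow\quad\nu(f)\leq\nu'(f)\ \text{ for all }f\in e+W\]
is a partial order on $\mathcal E$.

\begin{lemma}\label{lem:order}
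The order $\preceq$ is total. For all $f\in e+W$ and $r\in\R$ there is $\nu\in\mathcal E$ with $\nu(f)=r$. Between any two elements of $\mathcal E$ there is a third.
\end{lemma}
\begin{proof}
Suppose that $\nu(f)<\nu'(f)$ and $\nu(g)>\nu'(g)$ with $f,g\in e+W$. Put $v=f$ and $w=-g$, so that $\nu(v)<\nu'(v)$ and $\nu(w)<\nu'(w)$. Let $R>0$ be the largest modulus of these four numbers. The two values of $\nu$ are less than $R$, and the two values of $\nu'$ are greater than $-R$. If a value of $\nu'$ equals $R$, then $\nu'(v+w)=R>\nu(v+w)$. Otherwise a value of $\nu$ equals $-R$, and $\nu(v+w)=-R<\nu'(v+w)$. Both cases contradict $v+w\in W$. So the order is total.

For the second claim take $\nu(af+w)=\nu_0(w)\circ(\sa{a}r)$, where $a\in K$ and $w\in W$. Finally, if $\nu\prec\nu'$, choose $f$ and $r$ with $\nu(f)<r<\nu'(f)$. By totality, an extension with value $r$ at $f$ lies strictly between $\nu$ and $\nu'$.
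\end{proof}

We will combine this with the following observation.

\begin{lemma}\label{lem:interval}
Let $\Lambda$ be a totally ordered set in which there is a third element between any two. Let $\Phi\colon\Lambda\to\R$ be strictly increasing, and assume that it maps closed order intervals to compact sets. Then $\Phi(\Lambda)$ is an interval.
\end{lemma}
\begin{proof}
Suppose that $\Phi(\lambda)<r<\Phi(\lambda')$ and $r\notin\Phi(\Lambda)$. The points of $\Phi([\lambda,\lambda'])$ nearest to $r$ from below and from above come from two elements with nothing between them.
\end{proof}

\section{Coordinates on the Signed Goldman--Iwahori Space}

Let $e_0,\dots,e_n$ be the standard basis of $V=(K^{n+1})^*$, and put $\|\sum a_ie_i\|=\max|a_i|$. Every signed seminorm satisfies
\begin{equation}\label{eq:bound}
|\nu(f)|\leq\|f\|\cdot\max_i|\nu(e_i)|.
\end{equation}
So the signed seminorms with $\max_i|\nu(e_i)|=1$ form a compact space $\Sigma$, which is a double cover of $\RX_n(K)$.

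\begin{theorem}\label{thm:explicit}
Let $D\subseteq K$ be a countable dense subset, and put $D_j=e_j+De_0+\dots+De_{j-1}$ for $0\leq j\leq n$. Choose real weights $c_f>0$ with $\sum_{f\in D_j}c_f\|f\|<\infty$ for each $j$. Then
\[
\RX_n(K)\longrightarrow\RP^n,\qquad[\nu]\longmapsto\Big(\sum_{f\in D_0}c_f\,\nu(f):\dots:\sum_{f\in D_n}c_f\,\nu(f)\Big)
\]
is a well-defined homeomorphism.
\end{theorem}
\begin{proof}
Write $\Phi_j(\nu)$ for the $j$-th sum. By \eqref{eq:bound} it converges locally uniformly, so it is continuous. It depends only on the restriction of $\nu$ to $V_j=\langle e_0,\dots,e_j\rangle$. Fix a signed seminorm $\nu_0$ on $V_{j-1}$, where $V_{-1}=0$, and let $\mathcal E$ be its set of extensions to $V_j$. We claim that $\Phi_j\colon\mathcal E\to\R$ is bijective.

Let $\nu\prec\nu'$. By \eqref{eq:lip} and \eqref{eq:bound}, both are continuous for $\|\cdot\|$. Hence they differ somewhere on the dense subset $D_j$ of $e_j+V_{j-1}$, and $\Phi_j(\nu)<\Phi_j(\nu')$. Closed order intervals of $\mathcal E$ are compact by Tychonoff's theorem. So $\Phi_j(\mathcal E)$ is an interval by Lemmas \ref{lem:order} and \ref{lem:interval}.

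For $r\in\R$ choose $\nu^r\in\mathcal E$ with $\nu^r(e_j)=r$. For each $f\in D_j$ we have $\nu^r(f)=r$ once $|r|$ is large. Moreover $|\nu^r(f)|\leq|r|\,\|f\|$ for all $f$ once $|r|\geq|\nu_0(e_i)|$ for all $i<j$. By dominated convergence, $\Phi_j(\nu^r)/r\to\sum_{f\in D_j}c_f>0$ as $r\to\pm\infty$. This proves the claim.

By induction on $j$, the map $(\Phi_0,\dots,\Phi_n)$ is a bijection from the set of all signed seminorms on $V$ to $\R^{n+1}$. It commutes with multiplication by real numbers. It therefore induces a continuous bijection from the compact space $\RX_n(K)$ to $\RP^n$.
\end{proof}

The triangular shape of this map is reminiscent of the Knothe--Rosenblatt rearrangement of measures. Its construction uses a flag of linear subspaces, and non-realizable matroids need a different argument.

\section{Real Tropical Linear Spaces on Arbitrary Ground Sets}

This section collects the local geometry that we need. Lemmas \ref{lem:local}, \ref{lem:extend} and \ref{lem:fibres} are essentially known for finite ground sets: see \cite{AKW06}, \cite{BP}, and \cite[Propositions 2.6, 3.21 and 3.38]{ORS}. We give short proofs in the form required here.

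\subsection{Oriented Valuated Matroids}
Let $E$ be a set, $d=n+1$, and let $\varphi\colon E^d\to\R$ be alternating and not identically zero. For distinct $e_0,\dots,e_d\in E$ consider the function on $E$ with value $(-1)^i\varphi(e_0,\dots,\hat e_i,\dots,e_d)$ at $e_i$ and value $0$ elsewhere. The non-zero real multiples of these functions, other than the zero function, are the \emph{circuits}. The \emph{cocircuits} arise in the same way from the functions $\varphi(\mu,\cdot)$ with $\mu\in E^{d-1}$. For $x\in\R^E$ and a circuit $C$, write $x\perp C$ if $(C_ex_e)_{e\in E}$ is balanced.

The function $\varphi$ defines an \emph{oriented valuated matroid} $\M$ of rank $d$ if $D\perp C$ for all cocircuits $D$ and circuits $C$. These are the Grassmann--Pl\"ucker relations of \cite{BB19}. Following \cite[Section 6]{KK}, put
\[L(\M)=\{x\in\R^E\mid x\perp C\text{ for all circuits }C\},\qquad\Trop_r(\M)=(L(\M)\setminus\{0\})/\R^*.\]
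The set $L(\M)$ is closed, contains the cocircuits, and is stable under composition. If $E$ is finite, it is a finite union of polyhedral cones.

The sets on which $\varphi$ does not vanish are the bases of the underlying matroid, whose circuits are the supports of the circuits of $\M$. Hence the zero set of any $x\in L(\M)$ is a flat. For a spanning set $F\subseteq E$, the restriction $\M|F$ is defined by $\varphi|_{F^d}$.

Fix a basis $B$. The circuit attached to $B\cup\{e\}$ gives a bound $|x_e|\leq c_e\max_{b\in B}|x_b|$ on $L(\M)$. Therefore
\[S(\M)=(L(\M)\setminus\{0\})/\R_{>0}\cong\{x\in L(\M)\mid\max_{b\in B}|x_b|=1\}\]
is compact Hausdorff, and it is a double cover of $\Trop_r(\M)$. Note that $L(\M|B)=\R^B$.

If $E$ is finite and $\varphi$ takes values in $\{0,\pm1\}$, then $\varphi$ is the chirotope of an oriented matroid. We use two facts about these from \cite{OM}.
\begin{itemize}
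\item[(O1)] The vectors are the sign vectors orthogonal to all signed cocircuits, and the covectors are those orthogonal to all signed circuits. Vectors and covectors are orthogonal. Every covector $X$ is a composition of signed cocircuits $Y\leq X$ \cite[Section 3.7]{OM}.
\item[(O2)] If the rank is $k$ and $T=(+,\dots,+)$ is a covector, then the order complex of the open interval $(0,T)$ of covectors is a PL sphere of dimension $k-2$ \cite[Theorem 4.3.5]{OM}.
\end{itemize}

\subsection{Local Structure}

\begin{lemma}\label{lem:local}
Let $E$ be finite, let $0\neq x\in L(\M)$ have zero set $Z$, and put $k=d-\rk Z$.
\begin{enumerate}[(a)]
\item The point $x$ is a composition of cocircuits.
\item For $f_0\notin Z$, the polyhedron $\{x'\in L(\M)\mid x'|_Z=0,\ x'_{f_0}=x_{f_0}\}$ is a PL manifold without boundary of dimension $k-1$ near $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $G=E\setminus Z$. Divide $\varphi(e_1,\dots,e_d)$ by the product of the $x_{e_i}$ with $e_i\in G$. This rescales the coordinates of $L(\M)$, so we may assume that $x=1$ on $G$. Let $I$ be an ordered maximal independent subset of $Z$. The function $\psi=\varphi(I,\cdot)$ on $G^k$ is non-zero and satisfies the Grassmann--Pl\"ucker relations. Scale $\varphi$ so that $\max|\psi|=1$, and let $\chi$ equal $\psi$ where $|\psi|=1$ and $0$ elsewhere. Taking the terms of modulus $1$ in the relations for $\psi$ shows that $\chi$ is the chirotope of an oriented matroid $N$ of rank $k$ on $G$.

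For $X\in\R^E$ with $X|_G\neq0$, let $\init(X)$ be the sign vector on $G$ that keeps the signs of the entries of $X|_G$ of largest modulus and is $0$ elsewhere. Every signed circuit of $N$ is $\init(C)$ for a circuit $C$ of $\M$ attached to a tuple $(I,g_0,\dots,g_k)$. Every signed cocircuit of $N$ is $\init(D)$ for a cocircuit $D=\pm\varphi(I,\mu,\cdot)$ with $D|_Z=0$ and $\max|D|=1$. Let $C$ be any circuit of $\M$ that is not supported in $Z$. Then $D\perp C$ implies that $\init(C)$ is orthogonal to $\init(D)$. Hence $\init(C)$ is a vector of $N$.

Let $x'$ be close to $x$ with $x'|_Z=0$. Then $x'\perp C$ if and only if each superlevel set $\{g\in G\mid x'_g\geq r\}$, viewed as a non-negative sign vector, is orthogonal to $\init(C)$. By (O1), it follows that $x'\in L(\M)$ if and only if all superlevel sets of $x'$ are covectors of $N$.

In particular, $T=(+,\dots,+)$ is a covector. Write it as a composition of non-negative cocircuits $\init(D_1),\dots,\init(D_s)$, with the $D_i$ as above. Then $x=D_1\circ\dots\circ D_s$, which proves (a).

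Furthermore, $\{x'\in L(\M)\mid x'|_Z=0\}$ agrees near $x$ with the union of the cones $\R T+\sum_i\R_{\geq0}X_i$, taken over all chains $0<X_1<\dots<X_l<T$ of covectors. The slice $x'_{f_0}=1$ of this union is affinely isomorphic to its quotient by $\R T$. That quotient is the cone over the order complex of $(0,T)$, so (b) follows from (O2).
\end{proof}

\begin{lemma}\label{lem:extend}
Let $E$ be arbitrary and $F\subseteq E$ finite and spanning. Then the projection $L(\M)\to L(\M|F)$ is surjective.
\end{lemma}
\begin{proof}
Every cocircuit of $\M|F$ is the restriction of a cocircuit of $\M$. Apply Lemma \ref{lem:local}(a) to $\M|F$, and compose these cocircuits of $\M$.
\end{proof}

\subsection{Adding One Element}\label{sec:one}
Let $F\supseteq B$ be finite and $e\in E\setminus F$. Put $\M'=\M|(F\cup\{e\})$, $L=L(\M|F)$ and $L'=L(\M')$. We write the points of $L'$ as $(y,t)$ with $y\in L$ and $t\in\R$. For $y\in\R^F$ define
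\[m_C(y)=\max_{f\in F}|C_fy_f|,\qquad m(y)=\min_Cm_C(y),\]
where $C$ runs through the finite, non-empty set of circuits of $\M'$ with $C_e=1$. The function $m$ is even and PL.

\begin{lemma}\label{lem:fibres}
The fibre of $L'\to L$ over $y$ is $\{m(y)\}$, $\{-m(y)\}$, or $[-m(y),m(y)]$.
\end{lemma}
\begin{proof}
The fibre is non-empty by Lemma \ref{lem:extend}, so the circuits with $C_e=0$ impose no condition. A circuit with $C_e=1$ confines $t$ to $[-m_C(y),m_C(y)]$ if $(C_fy_f)_{f\in F}$ is balanced, and to one endpoint of this interval otherwise. A non-empty intersection of such sets has the stated form.
\end{proof}

Put $L^\pm=\{y\in L\mid(y,\pm m(y))\in L'\}$ and $L^0=\{y\in L\mid(y,0)\in L'\}$. These are closed cones with
\[L^-=-L^+,\qquad L^+\cup L^-=L,\qquad L^+\cap L^-=L^0.\]
Let $Y$ and $Y^0$ be the intersections of $L^+$ and $L^0$ with $S(\M|F)$.

\begin{proposition}\label{prop:collar}
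Let $y\in Y^0$ with $m(y)>0$. There are an open neighbourhood $U$ of $y$ in $Y^0$ and an open embedding $c\colon U\times[0,1)\to Y$ such that $c(u,0)=u$, such that $c^{-1}(Y^0)=U\times\{0\}$, and such that $c(u,s)$ has the same sign vector as $u$ for all $u$ and $s$.
\end{proposition}
\begin{proof}
Let $Z\subseteq F$ be the zero set of $y$, and put $k=d-\rk Z$. Write the points of $\R^F$ as $(z,w)\in\R^Z\times\R^{F\setminus Z}$, so that $y=(0,w_0)$. Fix $f_0\in F\setminus Z$. We work in the slice $w_{f_0}=y_{f_0}$. Radial projection identifies this slice with the sphere near $y$ and preserves signs.

Let $A$ be the set of those $z$ that are orthogonal to all circuits of $\M'$ supported in $Z$. Every other circuit of $\M'$ meets $F\setminus Z$, because $m(y)>0$. So for $(z,w)$ near $y$, the terms indexed by $Z$ are never the largest ones in such a circuit. Thus $m(z,w)=m(0,w)$, and for all $t$,
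\[(z,w,t)\in L'\iff z\in A\ \text{ and }\ (0,w,t)\in L'.\]
Consequently the pair $(L^+,L^0)$ agrees near $y$ in the slice with $(A\times P^+,A\times P^0)$, where $P^\bullet=\{w\mid(0,w)\in L^\bullet\}$. The signs of $w$ are constant near $w_0$. It therefore suffices to show that, near $w_0$, the polyhedron $P^+$ is a PL manifold with boundary $P^0$.

Apply Lemma \ref{lem:local}(b) to $\M'$ at the point $(y,m(y))$, whose zero set is $Z$. It shows that $P'=\{(w,t)\mid(0,w,t)\in L'\}$ is a PL $(k-1)$-manifold near $(w_0,m(y))$. Apply it also at $(y,0)$, whose zero set $Z\cup\{e\}$ has rank $\rk Z+1$, since $Z$ is a flat of $\M'$. It shows that $k\geq2$ and that $P^0$ is a PL $(k-2)$-manifold near $w_0$. By Lemma \ref{lem:fibres}, the PL map $(w,t)\mapsto(w,t-m(0,w))$ identifies $P'$ near $(w_0,m(y))$ with
\[(P^+\times\{0\})\cup(P^0\times(-\infty,0])\]
near $(w_0,0)$.

The link of $(w_0,0)$ in this union is thus a PL $(k-2)$-sphere. Its link in the second piece is a PL $(k-2)$-ball, whose boundary is its link in $P^0$. Its link in the first piece is the complement of the interior of that ball. By Newman's theorem \cite[Corollary 3.13]{RS72}, the closure of the complement of a PL ball in a PL sphere of the same dimension is a PL ball with the same boundary. Hence $(P^+,P^0)$ is locally isomorphic to $(\R^{k-2}\times[0,\infty),\R^{k-2}\times\{0\})$.
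\end{proof}

\section{The Limit Theorem}

\subsection{Near-Isomorphisms}
A \emph{marked space} is a compact metrizable space $X$ with a continuous involution, possibly the identity, and a family of closed subsets $X_\alpha$ indexed by a fixed set. An \emph{isomorphism} $X\to X'$ is an equivariant homeomorphism that maps each $X_\alpha$ onto $X'_\alpha$. A \emph{near-isomorphism} is a uniform limit of isomorphisms.

Near-isomorphisms are closed under composition. By compactness, the following property of a continuous map passes to uniform limits, so every near-isomorphism has it:
\begin{itemize}
\item[$(*)$] the map is equivariant and surjective, and it maps each $X_\alpha$ onto $X'_\alpha$.
\end{itemize}
Without markings, the next lemma is due to Brown \cite{Bro60}. We follow the Baire category proof of Ancel \cite{Anc87}.

\begin{lemma}\label{lem:brown}
Let $X^0\leftarrow X^1\leftarrow\cdots$ be a sequence of near-isomorphisms. Mark its inverse limit $X$ by the sets $X_\alpha=\varprojlim_jX^j_\alpha$. Then the projection $X\to X^0$ is a near-isomorphism.
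\end{lemma}
\begin{proof}
The projections $p_j\colon X\to X^j$ satisfy $(*)$ by compactness. Let $\mathcal H$ be the closure, in the complete metric space of continuous maps $X\to X^0$, of the set of all $h\circ p_j$, where $j\geq0$ and $h\colon X^j\to X^0$ is an isomorphism. Then $p_0\in\mathcal H$, and all members of $\mathcal H$ satisfy $(*)$.

For $\varepsilon>0$, let $\mathcal H_\varepsilon\subseteq\mathcal H$ consist of the maps that separate any two points at distance at least $\varepsilon$. This subset is open by compactness. It is also dense. Indeed, for any $l\geq j$, the map $h\circ p_j$ is a limit of maps $h'\circ p_l$ with $h'$ an isomorphism, and the fibres of $p_l$ have diameter less than $\varepsilon$ for large $l$. By Baire's theorem the injective maps are dense in $\mathcal H$. An injective continuous map with $(*)$ is an isomorphism.
\end{proof}

\subsection{Deleting One Element}
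We keep the notation of Section \ref{sec:one}. Mark $S(\M')$ and $S(\M|F)$ by the involution $-1$ and by the sets $\{y_f\geq0\}$ and $\{y_f\leq0\}$ for $f\in F$.

\begin{proposition}\label{prop:step}
The projection $S(\M')\to S(\M|F)$ is a near-isomorphism.
\end{proposition}
\begin{proof}
We absorb an external collar one chart at a time, as in Connelly's proof of the collaring theorem \cite{Con71}. For a continuous function $\mu\colon Y^0\to[0,\infty)$ put
\[Y_\mu=(Y\times\{0\})\cup\{(y,s)\mid y\in Y^0,\ 0\leq s\leq\mu(y)\}.\]
Mark $Y_\mu$ by the identity involution, the sets $\{y_f\geq0\}$ and $\{y_f\leq0\}$, and the singletons $\{(y,\mu(y))\}$ for $y\in Y^0$. For $\mu\leq\mu'$ there is a truncation map $Y_{\mu'}\to Y_\mu$. It is the identity on $Y\times\{0\}$, and it sends $(y,s)$ to $(y,\min(s,\mu(y)))$ for $y\in Y^0$.

\emph{Step 1.} Suppose that $\lambda=\mu'-\mu$ has compact support in a set $U$ as in Proposition \ref{prop:collar}. We show that the truncation is a near-isomorphism. The part of $Y_{\mu'}$ above the image of $c$ is parametrized by the pairs $(u,s)$ with $u\in U$ and $-1<s\leq\mu'(u)$, where a pair with $s\leq0$ stands for $c(u,-s)$. The same holds for $Y_\mu$.

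Let $\varepsilon>0$ satisfy $\varepsilon\max\lambda<1/2$. For each $u\in U$, map the interval $[\mu(u)-\varepsilon\lambda(u),\mu'(u)]$ affinely and increasingly onto $[\mu(u)-\varepsilon\lambda(u),\mu(u)]$, and fix all smaller values of $s$. This is the identity outside a compact subset of the chart, so it extends to a homeomorphism $Y_{\mu'}\to Y_\mu$. It respects the markings, since signs do not depend on $s$. As $\varepsilon\to0$, it converges uniformly to the truncation.

\emph{Step 2.} By Proposition \ref{prop:collar} and a partition of unity on $\{y\in Y^0\mid m(y)>0\}$, we can write $m|_{Y^0}=\sum_{j\geq1}\lambda_j$, where each $\lambda_j\geq0$ is continuous with compact support in such a set $U$. Put $\mu_j=\lambda_1+\dots+\lambda_j$. The truncations give a continuous bijection $Y_m\to\varprojlim_jY_{\mu_j}$, which is an isomorphism of marked spaces. By Step 1 and Lemma \ref{lem:brown}, the projection $Y_m\to Y_0=Y$ is a near-isomorphism.

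\emph{Step 3.} By Lemma \ref{lem:fibres}, the map $(y,t)\mapsto(y,m(y)-t)$ identifies $S^+=S(\M')\cap\{t\geq0\}$ with $Y_m$. So the projection $S^+\to Y$ is a uniform limit of homeomorphisms $h$ that preserve the signs on $F$ and satisfy $h(y,0)=y$ for $y\in Y^0$. Extend $h$ to $-S^+$ by $h(x)=-h(-x)$. We have
\[S(\M')=S^+\cup-S^+,\quad S^+\cap-S^+=Y^0\times\{0\},\quad S(\M|F)=Y\cup-Y,\quad Y\cap-Y=Y^0.\]
Hence the extension is a well-defined isomorphism, and these extensions converge uniformly to the projection.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem \ref{main:B}]
Fix a finite spanning set $F$, and take the basis $B$ inside $F$.

(a) Every circuit of $\M$ is a circuit of a finite restriction. So $S(\M)=\varprojlim_{F'}S(\M|F')$, where $F'$ runs through the finite sets containing $F$. The same holds after dividing by $\pm1$. The projections are surjective by Lemma \ref{lem:extend}.

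By Proposition \ref{prop:step}, all the maps between the spaces $\Trop_r(\M|F')$, and from them to $\Trop_r(\M|B)=\RP^n$, are uniform limits of homeomorphisms. So all these spaces are homeomorphic to $\RP^n$. Sufficiently close maps to a closed manifold are homotopic, so the maps are homotopy equivalences. \v{C}ech cohomology turns inverse limits of compact Hausdorff spaces into direct limits, and the claim on cohomology follows.

Every open cover of the limit is refined by the preimage of an open cover of one term. So the covering dimension is at most $n$. It is at least $n$ because $\check H^n(\Trop_r(\M);\Z/2)\neq0$.

(b) Taking $F=B$ shows that (iii) implies (ii), which implies (i). If $E$ is countable, then (i) is clear. Assume (i). Then the double cover $S(\M)$ is compact and metrizable, so the complement of the diagonal in $S(\M)^2$ is Lindel\"of. It is covered by the open sets $\{(x,x')\mid x_e\neq x'_e\}$ for $e\in E$. Hence countably many coordinates separate the points of $S(\M)$.

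Choose $F=F_0\subseteq F_1\subseteq\cdots$, adding at most one element at a time, so that the union contains these coordinates. The map $S(\M)\to\varprojlim_jS(\M|F_j)$ is injective. It has dense image by Lemma \ref{lem:extend}, so it is a homeomorphism. Mark all these spaces by $-1$ and by the signs on $F$. Proposition \ref{prop:step} and Lemma \ref{lem:brown} show that $S(\M)\to S(\M|F)$ is a near-isomorphism. This is (iii).
\end{proof}

For $A\subseteq E$ put $S_A=\{x\in S(\M)\mid x|_A=0\}$. The following extends the pseudosphere description in \cite[Remark 4.9]{ORS} to infinite ground sets.

\begin{corollary}\label{cor:pseudo}
Assume that $\Trop_r(\M)$ is metrizable, for example that $E$ is countable. Then each $S_A$ is a sphere of dimension $n-\rk A$. If $S_A\not\subseteq S_{\{e\}}$, there is a homeomorphism from $S_A$ to the standard sphere that takes the sets $\{x_e>0\}$, $\{x_e=0\}$ and $\{x_e<0\}$ to the upper hemisphere, the equator and the lower hemisphere.
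\end{corollary}
\begin{proof}
Let $I$ be a maximal independent subset of $A$. Zero sets are flats, so $S_A=S_I$, and in the second statement $I\cup\{e\}$ is independent. Extend $I$, respectively $I\cup\{e\}$, to a basis $B$, and apply Theorem \ref{main:B}(b)(iii) with $F=B$.
\end{proof}

\section{The Case of Non-Separable Fields}

Assume until the proof of Theorem \ref{main:A} that $K$ is not separable. Up to finitely many points, $K$ is covered by finitely many continuous images of any interval $(a,b)$ with $a<b$, using affine maps and inversion. So no such interval is separable. Therefore:
\begin{itemize}
\item[$(\dagger)$] for $a<b$ in $K$, there are $\delta>0$ and an uncountable set $\Delta\subseteq(a,b)$ with $|c-c'|\geq\delta$ for all distinct $c,c'\in\Delta$.
\end{itemize}

\begin{lemma}\label{lem:cross}
Let $(\nu_s)_{s\in J}$ be a continuous family of signed seminorms, parametrized by a real interval $J$. Let $f,g$ be vectors with $\nu_s(g)>0$ for all $s$.
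\begin{enumerate}[(a)]
\item There are no $a<b$ in $K$ and $s,s'\in J$ with $\nu_s(f-ag)\leq0\leq\nu_{s'}(f-bg)$.
\item If the absolute value is non-trivial, then $\nu_s(f)/\nu_s(g)$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose otherwise, and take $\delta$ and $\Delta$ as in $(\dagger)$. For $c\in\Delta$ we have $\nu_s(f-cg)\leq0\leq\nu_{s'}(f-cg)$. So $\nu_t(f-cg)=0$ for some $t\in J$, and the open set
\[J_c=\{t\in J\mid|\nu_t(f-cg)|<\delta\,\nu_t(g)\}\]
is non-empty. If $t\in J_c\cap J_{c'}$, the ultrametric inequality gives $|c-c'|<\delta$. So $J$ has uncountably many disjoint non-empty open subsets, which is impossible.

(b) The value group is divisible and non-trivial, hence dense in $\R_{>0}$. If the ratio is not constant, there are therefore $s,s'\in J$ and $a<b$ in $K$ with $\nu_s(f)<\nu_s(ag)$ and $\nu_{s'}(bg)<\nu_{s'}(f)$. By \eqref{eq:mono}, this contradicts (a).
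\end{proof}

\begin{proposition}\label{prop:paths}
For $n\geq1$, the space $\RX_n(K)$ is not path-connected, and each of its path components is contractible. If the absolute value is non-trivial, each path component is a point.
\end{proposition}
\begin{proof}
Paths lift to the double cover $\Sigma$. If the absolute value is non-trivial, Lemma \ref{lem:cross}(b) shows that every path in $\RX_n(K)$ is locally constant, and we are done. Assume now that it is trivial. Then $\max_V\nu=1$ for all $\nu\in\Sigma$.

For $\nu\in\Sigma$, let $O=O(\nu)$ be the interior of the convex cone $C=\{v\in V\mid\nu(v)\geq0\}$, where $V\cong K^{n+1}$ carries the product of the order topologies. The cone $C$ contains an orthant, so $O\neq\emptyset$. We also have $O+C\subseteq O$. If $g\in O$ and $f\in V$, then $g-\varepsilon f\in C$ for small $\varepsilon>0$ in $K$, and \eqref{eq:mono} gives $\nu(g)\geq\nu(f)$. Thus $\nu=1$ on $O$. Next,
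\begin{equation}\label{eq:O}
f\notin-O\ \Longrightarrow\ f+O\subseteq O.
\end{equation}
Indeed, let $g\in O$. If $f+g/2\in-C$, then $f\in-O$. So $f+g/2\in C$, and hence $f+g\in O$.

By \eqref{eq:O}, the set $W=V\setminus(O\cup-O)$ equals $\{f\mid\pm f+O\subseteq O\}$. So $W$ is a subspace, and $O$ defines a total order on $V/W$. The sign function $\bar\nu$ of this order is a signed seminorm. It depends only on $O$, and $O(\bar\nu)=O$. For $0\leq t\leq1$, the function
\[(1-t)\bar\nu+t\nu=\bar\nu\circ(t\nu)\]
lies in $\Sigma$, and for $t>0$ it has the same signs as $\nu$. Hence $\Sigma_O=\{\nu\in\Sigma\mid O(\nu)=O\}$ is contractible.

We show that $O(\nu_s)$ is locally constant along every path $(\nu_s)$ in $\Sigma$. Fix $s_0$ and $g\in O(\nu_{s_0})$, and choose an interval $J$ around $s_0$ on which $\nu_s(g)>0$. If $f\in O(\nu_{s_0})$, then $\nu_{s_0}(f-bg)\geq0$ for some $b>0$. Lemma \ref{lem:cross}(a) with $a=0$ gives $\nu_s(f)>0$ for all $s\in J$. So $O(\nu_{s_0})\subseteq O(\nu_s)$. If $f\notin O(\nu_{s_0})$, then $\varepsilon g-f\in O(\nu_{s_0})$ for all $\varepsilon>0$ by \eqref{eq:O}. So $\nu_s(f-\varepsilon g)<0$ for all $\varepsilon>0$, and $f\notin O(\nu_s)$.

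The sets $\Sigma_O$ are therefore the path components of $\Sigma$. For $g\in O$, the set $\Sigma_O$ lies in the open set $\{\nu(g)>0\}$, which embeds into $\RX_n(K)$. So the path components of $\RX_n(K)$ are homeomorphic to the sets $\Sigma_O$. Finally, for $0\neq p\in K^{n+1}$, the signed seminorm $f\mapsto\sgn f(p)$ has $W=\{f\mid f(p)=0\}$. Distinct points of $\PP^n(K)$ thus lie in distinct path components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:A}]
Let $K$ be arbitrary again. By \cite[Theorem 6.3]{KK}, we have $\RX_n(K)=\Trop_r(\M_{\mathrm{univ}})$, where $\M_{\mathrm{univ}}$ is defined by $\varphi=\sa{\det}$ on $V$. Let $F$ be the set of coordinates of $\iota$; repeated coordinates play no role. By \cite[Theorem 3.14]{Tab15}, in the form of \cite[Proposition 2.14]{KK}, we have $\Trop_r(\PP^n,\iota)=\Trop_r(\M_{\mathrm{univ}}|F)$. Under these identifications $\pi_\iota=\pi_F$.

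Theorem \ref{main:B} now gives the last sentence of Theorem \ref{main:A} and the equivalence of (ii), (iii) and (iv). Theorem \ref{thm:explicit} shows that (i) implies (ii), which implies (v). Proposition \ref{prop:paths} shows that (v) implies (i), and it gives the statement on path components.
\end{proof}

\section{Real Analytifications}\label{sec:an}

\subsection{Semialgebraic Sets and Maps}
A point $x$ of $\A^{N,\an}_r$ is a multiplicative signed seminorm $\sa{\cdot}_x$ on $K[t_1,\dots,t_N]$ that extends $\sa{\cdot}$ on $K$ \cite[Proposition 3.4]{JSY22}. It determines an ordered valued field $K(\xi)$, generated by the images $\xi=(\xi_1,\dots,\xi_N)$ of the variables. Let $H_x$ be the real closure of $K(\xi)$. The absolute value has a unique order-compatible extension to $H_x$, whose valuation ring is the convex hull of that of $K(\xi)$. For a semialgebraic set $S\subseteq K^N$, the space $S_r^{\an}$ consists of the points $x$ with $\xi\in S(H_x)$ \cite[Definition 4.1]{JSY22}.

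A closed semialgebraic set is a finite union of sets defined by non-strict inequalities \cite[Theorem 2.7.2]{BCR}. So $S_r^{\an}$ is compact if $S$ is closed and bounded. If $K$ is separable, it is then also metrizable, since by \eqref{eq:lip} the polynomials with coefficients in a countable dense set separate its points.

\begin{lemma}\label{lem:functor}
A continuous semialgebraic map $\theta\colon S\to K^{N'}$ on a closed and bounded semialgebraic set induces a continuous map $S_r^{\an}\to\A^{N',\an}_r$, which sends $x$ to the point defined by $\theta(\xi)\in H_x^{N'}$.
\end{lemma}
\begin{proof}
The graph $\Gamma$ of $\theta$ is closed and bounded \cite[Theorem 2.5.8]{BCR}. The projection $\Gamma_r^{\an}\to S_r^{\an}$ is bijective, because $\theta(\xi)$ has coordinates in $H_x$ and the absolute value of $H_x$ is unique. As a continuous bijection of compact Hausdorff spaces, it is a homeomorphism. Compose its inverse with the second projection.
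\end{proof}

\subsection{The Cube}
Let $Q^N=[0,1]^N\subseteq K^N$.

\begin{proposition}\label{prop:cube}
If $K$ is separable, there is a homeomorphism $h\colon(Q^N)_r^{\an}\to[0,1]^N\subseteq\R^N$ such that $h_i(x)=0$ if and only if $\xi_i=0$, and $h_i(x)=1$ if and only if $\xi_i=1$.
\end{proposition}
\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Let $u$ be the last coordinate on $Q^{N+1}$, and consider the projection
\[p\colon Y=(Q^{N+1})_r^{\an}\longrightarrow X=(Q^N)_r^{\an}.\]
Fix $x\in X$ and put $H=H_x$. The points of $\A^{N+1,\an}_r$ above $x$ correspond to the multiplicative signed seminorms on $H[u]$ that extend $\sa{\cdot}$ on $H$. Every polynomial over $H$ is a product of a constant and of factors $u-a$ and $(u-a)^2+b^2$. A factor of the second kind has value $\max(|u-a|^2,|b|^2)$. So such a point is determined by its restriction to $H\oplus Hu$. By Lemma \ref{lem:order} over $H$, these points are totally ordered by the functions $\sa{u-a}$ with $a\in H$.

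For $a\in H$ and real $r\neq0$, there is such a point with $\sa{u-a}=r$. It is the signed Gauss norm that sends $\sum_ic_i(u-a)^i$ to $\sa{c_j}r^j$, where $j$ is the least index that maximizes $|c_j||r|^j$. As in Lemma \ref{lem:order}, there is therefore a third point between any two. The fibre $p^{-1}(x)$ is the closed order interval between the points $s_0(x)$ and $s_1(x)$ given by $u=0$ and $u=1$. The sections $s_0$ and $s_1$ of $p$ are continuous.

Let $\mathcal F$ be the set of functions $\sa{qu-\theta}\colon Y\to\R$, where $q\in K[t_1,\dots,t_N]$ is a square and $\theta$ is a continuous semialgebraic function on $Q^N$. They are continuous by Lemma \ref{lem:functor}. On $p^{-1}(x)$, such a function is constant if $q(\xi)=0$. Otherwise it equals $|q(\xi)|\cdot\sa{u-a}$ with $a=\theta(\xi)/q(\xi)$. In both cases it is non-decreasing.

Every $a\in H$ arises in this way. Indeed, there is a square $q$ with $q(\xi)\neq0$ such that $q(\xi)a$ is a root of $P(\xi,\cdot)$ for some monic polynomial $P$ over $K[t_1,\dots,t_N]$. The real parts of the roots of $P(t,\cdot)$ in $K(\sqrt{-1})$, listed in increasing order with multiplicity, are continuous semialgebraic functions of $t$. One of them takes the value $q(\xi)a$ at $\xi$.

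Since $Y$ is compact and metrizable, $\mathcal F$ has a countable subset $\{\phi_j\}$ that is dense for the supremum norm. The function
\[\Phi=\sum_j2^{-j}\frac{\phi_j}{1+\max|\phi_j|}\]
is continuous on $Y$ and strictly increasing on every fibre of $p$. By Lemma \ref{lem:interval}, it maps $p^{-1}(x)$ bijectively onto $[\Phi(s_0(x)),\Phi(s_1(x))]$. Hence
\[Y\longrightarrow X\times[0,1],\qquad y\longmapsto\Big(p(y),\ \frac{\Phi(y)-\Phi(s_0(p(y)))}{\Phi(s_1(p(y)))-\Phi(s_0(p(y)))}\Big)\]
is a continuous bijection, and so a homeomorphism. It takes $\{u=0\}$ to $X\times\{0\}$ and $\{u=1\}$ to $X\times\{1\}$. This completes the induction.
\end{proof}

\subsection{The General Case}
The affine open subset $\{\sum_kt_k^2\neq0\}$ of projective space contains all points whose residue field can be ordered. Its coordinate ring is generated by the bounded functions $t_it_j/\sum_kt_k^2$. So we may view a semialgebraic subset $S$ of a quasi-projective variety as a bounded subset of an affine space, without changing $S_r^{\an}$.

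By \cite[Theorem 9.2.1]{BCR}, the closure of $S$ is semialgebraically homeomorphic to the realization over $K$ of a finite simplicial complex $T$, in such a way that $S$ is a union of open simplices. We let $S_\R$ be the union of the same open simplices in the realization of $T$ over $\R$.

\begin{proof}[Proof of Theorem \ref{main:C}]
Let $K$ be separable, and let $T$ have $N$ vertices. Over both $K$ and $\R$, radial projection identifies the realization of $T$ with
\[\{t\in[0,1]^N\mid\max_it_i=1\text{ and }\{i\mid t_i\neq0\}\in T\}.\]
Each open simplex becomes a union of open faces of the cube. Lemma \ref{lem:functor}, applied to the triangulation of the closure of $S$ and to its inverse, identifies $S_r^{\an}$ with the analytification of a union of open faces of $Q^N$. By Proposition \ref{prop:cube}, this is homeomorphic to the union of the same real faces, which is $S_\R$.

If $S$ is defined over the real algebraic numbers, we can triangulate it over that field. Then $S_\R$ is homeomorphic to the set of real points of $S$. This gives $\PP^{n,\an}_r\cong\RP^n$. If $S=X(K)$ with $X$ smooth, then smoothness and the triangulation are first-order conditions on finitely many coefficients. By the Tarski--Seidenberg principle, $S_\R$ is homeomorphic to the real locus of a smooth real variety, which is a manifold.

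Now let $K$ be non-separable. Since $S$ is infinite, it contains a semialgebraic copy of $Q^1$. So $S_r^{\an}$ contains the compact space $(Q^1)_r^{\an}$. For $\delta$ and $\Delta\subseteq(0,1)$ as in $(\dagger)$, the sets $\{|u-c|<\delta\}$ with $c\in\Delta$ are uncountably many disjoint non-empty open subsets of this space. Hence $S_r^{\an}$ is not metrizable, and it is not homeomorphic to $S_\R$.
\end{proof}

\begin{remark}\label{rem:JSY}
For non-trivial absolute values, \cite[Theorem 3.20]{JSY22} asserts that every path in $X_r^{\an}$ is constant. By Theorem \ref{main:C}, this fails for separable $K$. For countable $K$ one can see the failure directly: $\A^{1,\an}_r$ is the Dedekind completion of the countable dense order $K$, and so it is homeomorphic to $\R$. The step of that proof which fails is the reduction to paths that avoid $X(K)$. For non-separable $K$ the assertion is correct, by Lemma \ref{lem:cross}(b) applied locally to $g=1$ and all regular functions $f$. We have not used it.
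\end{remark}

\subsection*{Outlook}
For separable $K$, Theorem \ref{thm:explicit} turns the natural action of $\mathrm{PGL}_{n+1}(K)$ on $\RX_n(K)$ into a faithful action on $\RP^n$ by homeomorphisms. This may be useful for the signed Bruhat--Tits theory proposed in \cite{KK}.

For non-separable $K$, we have determined the dimension and the \v{C}ech cohomology of $\RX_n(K)$ and the homotopy types of its path components. We have not classified these spaces up to homeomorphism. In particular, we do not know how much of the field $K$ they remember when $n\geq2$.

\end{document}
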